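\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}{Definition}[section]

\newcommand{\Rs}{\mathbb{R}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\pw}{\operatorname{pw}}
\newcommand{\ppw}{\operatorname{ppw}}
\newcommand{\la}{\operatorname{la}}
\newcommand{\dg}{\operatorname{dg}}
\newcommand{\gd}{\operatorname{gd}}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\bpr}{\noindent{\bf Proof.} \hspace{1em}}
\newcommand{\epr}{\hspace*{\fill}$\Box$\medskip}

\begin{document}

\title{On Decompositions of Complete Graphs into Parts of Small Total Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf AMS classification:} 05C35, 05C50, 05C70, 05C83.

\noindent {\bf Keywords:} Nordhaus--Gaddum problems, tree-width, chordal graphs,
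Colin de Verdi\`ere parameters, realizable dimension.

\begin{abstract}
An $r$-decomposition of the complete graph $K_n$ is a partition of its edges among
$r$ spanning subgraphs. The $r$-part Nordhaus--Gaddum problem considered here asks
how small the sum of the tree-widths of these subgraphs can be.

For $r=2$ the answer is known to be $n-2$. For $r\geq 3$, Hogben, Lin and Young
\cite{hly} placed it asymptotically between $(r-\sqrt{r^2-r})\,n$ and $3n/4$, and
left the true coefficient open. We settle the case of three parts and the case of
many parts. For $r=3$ the coefficient is exactly $3/4$. For every $r\geq4$ it is
smaller, and it equals $\frac12+\frac1{8r}+o(\frac1r)$ as $r$ grows. The latter
formula also holds for path-width, for the Colin de Verdi\`ere type parameters $\nu$
and $\xi$, and for the Gram dimension and the realizable dimension.
\end{abstract}

\section{Introduction}

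All graphs in this paper are finite and simple. An {\em $r$-decomposition} of $K_n$
is a sequence $G_1,\ldots,G_r$ of spanning subgraphs whose edge sets partition
$E(K_n)$. For a graph parameter $\beta$, let
\[
\Sigma_\beta(r,n)=\min\ \big(\beta(G_1)+\cdots+\beta(G_r)\big),
\]
where the minimum is over all $r$-decompositions of $K_n$.

A {\em tree decomposition} of a graph $G$ consists of a tree $T$ and a nonempty
subtree $T(v)$ for each vertex $v$ of $G$, such that $T(u)$ meets $T(v)$ whenever
$u$ and $v$ are adjacent. The {\em bag} at a node $x$ of $T$ is the set
$\{v: x\in T(v)\}$, and the {\em width} is the largest size of a bag minus one. The
{\em tree-width} $\tw(G)$ is the least width of a tree decomposition. The
{\em path-width} $\pw(G)$ is the least width when $T$ is required to be a path. Two
variants, the largeur d'arborescence $\la$ and the proper path-width $\ppw$, satisfy
$\tw\leq\la\leq\tw+1$ and $\pw\leq\ppw\leq\pw+1$; see \cite{bbf}. The
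{\em degeneracy} $\dg(G)$ is the largest minimum degree of a subgraph of $G$. It is
at most $\tw(G)$.

Several algebraic and geometric parameters are closely tied to these widths. The
parameter $\xi(G)$ is the largest nullity of a real symmetric matrix that has the
Strong Arnold Property and whose nonzero off-diagonal entries are exactly at the
edges of $G$. The parameter $\nu(G)$ is defined in the same way using positive
semidefinite matrices \cite{bbf,cdv}. The {\em realizable dimension} $\rd(G)$ is the
least $d$ such that the edge lengths of any bar framework on $G$, in any Euclidean
space, can be realized in $\Rs^d$ \cite{bc}. The {\em Gram dimension} $\gd(G)$ is its
analogue for positive semidefinite matrix completion \cite{lv}. We use these four
parameters only through the inequalities in Lemma~\ref{sandwich}.

\subsection{Nordhaus--Gaddum Sums with Two or More Parts}

A $2$-decomposition consists of a graph and its complement. For tree-width this case
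is completely understood.

\begin{thm}[Ekstein \cite{eks}, Joret and Wood \cite{jw}] \label{two}
For every graph $G$ on $n$ vertices, $\tw(G)+\tw(\overline{G})\geq n-2$, and this
bound is tight.
\end{thm}

Hogben, Lin and Young studied the same problem for more parts. They found the
asymptotic value of the largest possible sum. For the smallest sum they obtained a
range.

\begin{thm}[Hogben, Lin and Young \cite{hly}] \label{range}
Let $r\geq3$ be fixed and let $\beta\in\{\tw,\la,\pw,\ppw\}$. Then
\[
r-\sqrt{r^2-r}\ \leq\ \liminf_{n\to\infty}\frac{\Sigma_\beta(r,n)}{n}\ \leq\
\limsup_{n\to\infty}\frac{\Sigma_\beta(r,n)}{n}\ \leq\ \frac34 .
\]
\end{thm}

The lower bound comes from counting edges. It is about $0.55$ for $r=3$, and it
equals $\frac12+\frac1{8r}+O(r^{-2})$ for large $r$. The same paper leaves open the
corresponding problem for $\nu$ and $\xi$. Hall's recent proof of the Delta
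Conjecture \cite{hall} makes the edge count available for these two parameters as
well; for two parts, this use of the conjecture appears in \cite{bfgl}.

We show that each end of the range is correct in one regime. For three parts the
upper bound is the truth.

\begin{thm} \label{main3}
Every $3$-decomposition $G_1,G_2,G_3$ of $K_n$ satisfies
\begin{equation} \label{ineq3}
n\ \leq\ \tw(G_1)+\tw(G_2)+2\tw(G_3)+4 .
\end{equation}
Consequently $\Sigma_{\tw}(3,n)\geq \frac34 n-3$, and
$\Sigma_\beta(3,n)=\frac34 n+O(1)$ for $\beta\in\{\tw,\la,\pw,\ppw\}$.
\end{thm}

For four or more parts the upper bound is never the truth, and for many parts the
first two terms of the lower bound are attained.

\begin{thm} \label{mainr}
There is an absolute constant $c$ with the following property. Let $r\geq2$ and let
$\beta\in\{\tw,\la,\pw,\ppw,\nu,\xi,\gd,\rd\}$. Then
\[
\liminf_{n\to\infty}\frac{\Sigma_\beta(r,n)}{n}\ \geq\ \frac12+\frac1{8r}
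\]
and
\[
\limsup_{n\to\infty}\frac{\Sigma_\beta(r,n)}{n}\ \leq\
\min\left\{\frac{r}{2r-2},\ \ \frac12+\frac1{8r}+\frac{c\sqrt{\log r}}{r^{5/4}}\right\}.
\]
\end{thm}

Theorems~\ref{main3} and \ref{mainr} are proved in Sections~\ref{pr3} and \ref{prr}.
They do not give the exact coefficient for a fixed $r\geq4$. Nor do they give it for
$\nu$, $\xi$, $\gd$ or $\rd$ when $r\leq 3$. For $\nu$ and $r=2$, that problem is the
asymptotic form of the strong graph complement conjecture \cite{bfgl}.

Theorem~\ref{main3} rests on a piercing statement, Lemma~\ref{cover}: if three
chordal graphs together contain all edges of $K_n$, then four of their cliques cover
the vertices, and we may prescribe which graph supplies two of them. Statements of
this kind originate with Gy\'arf\'as and Lehel \cite{gl}, who showed that four
cliques suffice for three interval graphs. The topological approach to them is due to
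Tardos \cite{tar} and Kaiser \cite{kai}. Berger \cite{ber} extended it to trees, and
his general bound gives six cliques in our situation. For intervals, prescribed
numbers of piercing points on each line are treated by Aharoni et al.\ \cite{abb}, and
the interval case of Lemma~\ref{cover} can be obtained by their method. Our proof
follows this line of work. The construction for Theorem~\ref{mainr} starts from the
classical decomposition of a complete graph into star forests \cite{ak}.

\section{Preliminaries}

We collect here the known facts that we need about graph parameters, chordal graphs,
posets and star forests.

\begin{lem} \label{sandwich}
Each parameter $\beta$ in Theorem~\ref{mainr} satisfies
\[
\dg(G)-1\ \leq\ \beta(G)\ \leq\ \pw(G)+1 \quad\mbox{for all graphs } G.
\]
\end{lem}

\bpr
For the four widths this follows from the inequalities in the introduction. Hall
\cite{hall} proved that $\nu(G)$ is at least the minimum degree of $G$. Since $\nu$
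is minor monotone \cite{cdv}, we get $\dg\leq\nu$. The remaining cases follow from
$\nu\leq\xi\leq\pw+1$ \cite{bbf}, from $\nu\leq\gd\leq\tw+1$ \cite{lv}, and from
$\nu-1\leq\rd\leq\tw$ \cite{ot,bc}.
\epr

A graph is {\em chordal} if it is the intersection graph of a family of subtrees of a
tree. Induced subgraphs of chordal graphs are chordal. We write $H[S]$ for the
subgraph of $H$ induced by $S$, $N(v)$ for the set of neighbors of $v$, and
$\alpha(H)$ for the independence number. The empty set is allowed as a clique.

\begin{lem}[see \cite{gol}] \label{chordal}
Let $H$ be the intersection graph of a nonempty family of subtrees of a tree. Then:
\begin{enumerate}
\item $H$ has a {\em simplicial} vertex, that is, a vertex $v$ for which $N(v)$ is a
clique.
\item The vertices of $H$ can be covered by $\alpha(H)$ cliques.
\item The subtrees belonging to any clique of $H$ have a common node.
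\end{enumerate}
\end{lem}

The {\em order complex} $\Delta(P)$ of a finite poset $P$ is the simplicial complex
whose simplices are the chains of $P$. We identify it with its geometric realization.

\begin{lem}[see \cite{bjo}] \label{closure}
Let $f:P\rightarrow P$ be order preserving, with $f\circ f=f$. Suppose that
$f(x)\geq x$ for all $x$, or that $f(x)\leq x$ for all $x$. Then $\Delta(P)$ and
$\Delta(f(P))$ are homotopy equivalent.
\end{lem}

A {\em star forest} is a graph in which every component is a star. A single vertex
counts as a star.

\begin{lem} \label{stars}
There is an absolute constant $c_0$ with the following property. Let $R$ be a graph
on $q\geq2$ vertices, and let $D\geq0$. Suppose that every vertex set $U$ spans at
most $D|U|$ edges. Then $E(R)$ is the union of at most $D+c_0\log q$ star forests.
\end{lem}

\bpr
Let $k=\lceil D\rceil$. A nonempty set $U$ spans at most $(k+1)(|U|-1)$ edges. This
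follows from the hypothesis if $|U|\geq k+1$, and from the simplicity of $R$
otherwise. By the theorem of Nash-Williams \cite{nw}, $R$ is a union of $k+1$
forests. Alon, McDiarmid and Reed \cite{amr} proved that a union of $a$ forests with
maximum degree at most $d$, where $d\geq2$, is a union of $a+O(\log d)$ star forests.
\epr

\section{Proof of Theorem \ref{main3}} \label{pr3}

Suppose that no choice of one clique from each of the first two graphs and two
cliques from the third covers all vertices. We then choose, continuously over the
product of the first two trees, a weighted set of uncovered vertices that has at
least three components in the third graph. A fixed point argument gives a position
where the weights are balanced in both trees. There the set can have only two
components.

The continuous choice is made possible by the following lemma. For a graph $H$ and an
integer $k\geq0$, let $P_k(H)$ be the poset, ordered by inclusion, of all sets
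$S\subseteq V(H)$ such that $H[S]$ has at least $k$ components.

\begin{lem} \label{contr}
If $H$ is chordal and $\alpha(H)\geq k$, then $\Delta(P_k(H))$ is contractible.
\end{lem}

\bpr
We use induction on $k$. The poset $P_0(H)$ has the least element $\emptyset$, so its
order complex is a cone. Let $k\geq1$, and let $v$ be a simplicial vertex of $H$.

The neighbors of $v$ in a set $S$ all lie in one component of $H[S]$. Hence adding
$v$ to $S$ does not decrease the number of components. By Lemma~\ref{closure},
applied to $S\mapsto S\cup\{v\}$, we may replace $P_k(H)$ by
\[
P'=\{S\in P_k(H): v\in S\}.
\]
Let $S\in P'$. Deleting $N(v)$ from $S$ makes $\{v\}$ a component, and it does not
change the components that avoid $v$. Thus $S\mapsto S\setminus N(v)$ maps $P'$ to
itself. By Lemma~\ref{closure} again, we may replace $P'$ by the image of this map,
which is
\[
\{\{v\}\cup S': S'\in P_{k-1}(H')\},\qquad H'=H-(N(v)\cup\{v\}).
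\]
This poset is isomorphic to $P_{k-1}(H')$. Since $N(v)\cup\{v\}$ is a clique,
$\alpha(H')\geq k-1$, and the induction hypothesis applies.
\epr

Now let $V$ be a finite set and let $T_1,T_2$ be trees. For each $v\in V$ let
$T_1(v)$ and $T_2(v)$ be nonempty subtrees of $T_1$ and $T_2$. We regard each tree as
a compact metric space in which every edge is an interval of length one, and we
denote the distance by $d$. A point $x=(x_1,x_2)$ of $X=T_1\times T_2$ {\em misses}
$v$ if $x_1\notin T_1(v)$ and $x_2\notin T_2(v)$. In that case $T_i(v)$ lies in a
single component of $T_i\setminus\{x_i\}$, for $i=1,2$. The points that miss a given
$v$ form an open subset of $X$.

\begin{lem} \label{balance}
Let $\mu$ be a continuous map from $X$ to the set of probability vectors on $V$.
Assume that $x$ misses $v$ whenever $\mu_v(x)>0$. Then there is a point $x\in X$ such
that
\begin{equation} \label{half}
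\sum_{v:\,T_i(v)\subseteq B}\mu_v(x)\ \leq\ \frac12
\end{equation}
for $i=1,2$ and for every component $B$ of $T_i\setminus\{x_i\}$.
\end{lem}

\bpr
For $x\in X$ and $y\in T_i$, put
\[
\varphi_i(x,y)=d(y,x_i)^2+\sum_{v\in V}\mu_v(x)\,d(y,T_i(v)).
\]
As $y$ moves along a path of $T_i$, the first term is strictly convex and the other
terms are convex. Hence $\varphi_i(x,\cdot)$ has a unique minimizer $F_i(x)$. Since
$\varphi_i$ is continuous and $T_i$ is compact, uniqueness implies that $F_i$ is
continuous. The space $X$ is a compact contractible polyhedron. By the Lefschetz
fixed point theorem, the map $(F_1,F_2):X\rightarrow X$ has a fixed point $x$.

Fix $i$ and $B$, and let $b$ be the left side of (\ref{half}). Move $y$ from $x_i$
into $B$ by a small distance $\varepsilon$. For $v$ with $\mu_v(x)>0$, the distance
from $y$ to $T_i(v)$ decreases by $\varepsilon$ if $T_i(v)\subseteq B$, and increases
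by $\varepsilon$ otherwise. So $\varphi_i(x,y)$ changes by
$\varepsilon^2+(1-2b)\varepsilon$. This is nonnegative for all small
$\varepsilon>0$, because $x_i$ is the minimizer. Therefore $b\leq 1/2$.
\epr

\begin{lem} \label{opp}
Let $S$ be a finite set with positive weights summing to one. Let two partitions of
$S$ be given, in each of which every block has weight at most $1/2$. Let $\Gamma$ be
the graph on $S$ in which two elements are adjacent if both partitions separate them.
Then $\Gamma$ has at most two components.
\end{lem}

\bpr
The two blocks that contain an element $u$ overlap in $u$, so their union has weight
less than one. Hence $\Gamma$ has no isolated vertex.

Call the pair of blocks containing an element its {\em type}. Choose an edge $uv$ of
$\Gamma$, and let $u$ and $v$ have types $(A,B)$ and $(A',B')$. Thus $A\neq A'$ and
$B\neq B'$. Let $S'$ be the set of elements outside the component of $u$. An element
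of $S'$ is adjacent to neither $u$ nor $v$, so its type is $(A,B')$ or $(A',B)$. If
$S'$ is nonempty, then both types occur in it, since $\Gamma$ has no isolated vertex.
In that case $\Gamma[S']$ is a complete bipartite graph with two nonempty sides, and
so it is connected.
\epr

\begin{lem} \label{cover}
Let $H_1,H_2,H_3$ be chordal graphs on the same vertex set $V$. Suppose that any two
vertices are adjacent in at least one of them. Then $V$ is the union of one clique of
$H_1$, one clique of $H_2$ and two cliques of $H_3$.
\end{lem}

\bpr
Suppose not. For $i=1,2$, represent $H_i$ as the intersection graph of subtrees
$T_i(v)$ of a tree $T_i$, and let $X=T_1\times T_2$. The vertices that a point
$x\in X$ does not miss form the union of a clique of $H_1$ and a clique of $H_2$.
Hence the vertices that $x$ misses cannot be covered by two cliques of $H_3$. By
Lemma~\ref{chordal}, they include three vertices that are independent in $H_3$.

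For each independent triple $I$ of $H_3$, let $U_I$ be the set of points that miss
all of $I$. These sets form an open cover of $X$. Triangulate $X$ so finely that the
closed star of each vertex $a$ of the triangulation lies in one of them, say in
$U_{I(a)}$. For a simplex $\sigma$ of the triangulation, let $M(\sigma)$ be the union
of the triples $I(a)$ over the vertices $a$ of $\sigma$. Every point of $\sigma$
misses all of $M(\sigma)$. Put
\[
\Delta_\sigma=\Delta\big(P_3(H_3[M(\sigma)])\big)\ \subseteq\ \Delta(P_3(H_3)).
\]
By Lemma~\ref{contr}, each $\Delta_\sigma$ is contractible. Moreover
$\Delta_\tau\subseteq\Delta_\sigma$ whenever $\tau$ is a face of $\sigma$. Extending
over the simplices in order of increasing dimension, we obtain a continuous map
$f:X\rightarrow\Delta(P_3(H_3))$ with $f(\sigma)\subseteq\Delta_\sigma$ for all
$\sigma$.

Send each set in $P_3(H_3)$ to the uniform probability vector on that set, and extend
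this map linearly over the simplices of the order complex. Let $\mu$ be its
composition with $f$. For $x\in\sigma$, the vector $\mu(x)$ is a positive combination
of the uniform vectors on a chain in $P_3(H_3[M(\sigma)])$. Its support is the
largest set of that chain. Thus $x$ misses every vertex in the support of $\mu(x)$,
and this support induces at least three components in $H_3$.

Take the point $x$ given by Lemma~\ref{balance}, and let $S$ be the support of
$\mu(x)$. For $i=1,2$, partition $S$ according to the component of
$T_i\setminus\{x_i\}$ that contains $T_i(v)$. By (\ref{half}) and Lemma~\ref{opp},
the resulting graph $\Gamma$ on $S$ has at most two components. Two vertices that are
adjacent in $\Gamma$ have disjoint subtrees in both $T_1$ and $T_2$, so they must be
adjacent in $H_3$. Hence $H_3[S]$ has at most two components, a contradiction.
\epr

For the matching upper bound we need a way to join several pairs of sets. It will be
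used again in Section~\ref{prr}. To {\em attach} a set $A$ to a set $B$ means to add
all edges between them. Given disjoint sets $C_1,C_1',\ldots,C_s,C_s'$ and graphs
$G_1,\ldots,G_s$, we attach as follows, for all $i<j$:
\begin{equation} \label{rule}
\begin{array}{ll}
\mbox{in } G_i: & C_j \mbox{ to } C_i, \ \mbox{ and } \ C_j' \mbox{ to } C_i';\\[2pt]
\mbox{in } G_j: & C_i \mbox{ to } C_j', \ \mbox{ and } \ C_i' \mbox{ to } C_j.
\end{array}
\end{equation}
Every edge between $C_i\cup C_i'$ and $C_j\cup C_j'$ is then used exactly once.

Path-width does not increase when vertices or edges are deleted. So, to bound
$\Sigma_{\pw}(r,n)$ from above, it is enough to cover the edges of a complete graph
on at least $n$ vertices by at most $r$ graphs.

\begin{lem} \label{simple}
For $r\geq2$, $\ \Sigma_{\pw}(r,n)\leq r\left\lceil \frac{n}{2r-2}\right\rceil$.
\end{lem}

\bpr
Let $s=r-1$ and $w=\lceil n/(2s)\rceil$. Take disjoint sets
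$C_1,C_1',\ldots,C_s,C_s'$ of size $w$. For $i\leq s$, let $G_i$ consist of a clique
on $C_i$, a clique on $C_i'$, and the edges given by (\ref{rule}). In $G_r$, attach
$C_i'$ to $C_i$ for every $i$. These graphs cover all edges. In each component of
each of them, some set $C$ of size $w$ meets every edge. The bags $C\cup\{v\}$, in
any order, show that the component has path-width at most $w$.
\epr

\noindent{\bf Proof of Theorem \ref{main3}}

For each $G_i$ take a tree decomposition of least width, and let $H_i$ be the
intersection graph of its subtrees. Then $H_i$ is chordal and contains $G_i$. By
Lemma~\ref{chordal}, its cliques have at most $\tw(G_i)+1$ vertices. So
Lemma~\ref{cover} gives (\ref{ineq3}).

Any of the three graphs can play the role of $G_3$. Adding the three resulting
inequalities, we get
\[
3n\ \leq\ 4\big(\tw(G_1)+\tw(G_2)+\tw(G_3)\big)+12 .
\]
Thus $\Sigma_{\tw}(3,n)\geq\frac34n-3$. Lemma~\ref{simple} gives
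$\Sigma_{\pw}(3,n)\leq3\lceil n/4\rceil$, as in \cite{hly}. Each of the four widths
lies between $\tw$ and $\pw+1$, and the last assertion follows.
\epr

\section{Proof of Theorem \ref{mainr}} \label{prr}

A graph of width $k$ has at most about $kn-k^2/2$ edges. To reach the term $1/(8r)$,
almost all parts must attain this bound with an error much smaller than $k^2$. We use
powers of paths with additional vertices attached to their cliques. The edges that
remain are covered by a small number of much narrower parts. This last step is
efficient only if the remaining edges can be shared equally among the vertices, and
the construction is designed to make that possible.

Fix a prime $p$ and positive integers $t,h,w$ with $2t\leq p$ and $h\leq p$. Put
\[
s=hp,\qquad q=2st+2tp .
\]
We divide $qw$ vertices into $q$ {\em cells} of $w$ vertices each. A set of cells
will also stand for the set of its vertices. The first $2st$ cells are grouped into
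sets $C_1,C_1',\ldots,C_s,C_s'$ of $t$ cells each. The other $2tp$ cells are indexed
by the pairs $(j,y)$ with $1\leq j\leq 2t$ and $y\in\mathbb{Z}/p\mathbb{Z}$. Let $Z$
consist of those with $j\leq t$, and $Z'$ of those with $j>t$.

Let $L_1,\ldots,L_s$ be the {\em lines}
\[
\{(j,aj+b): 1\leq j\leq 2t\},\qquad 0\leq a<h,\quad b\in\mathbb{Z}/p\mathbb{Z}.
\]
Two lines share at most one cell, and each cell of $Z\cup Z'$ lies on exactly $h$
lines. Put $E_i=L_i\cap Z$ and $E_i'=L_i\cap Z'$. Each of these sets has $t$ cells.

\begin{defn} \label{defG}
For $i=1,\ldots,s$, list the $4t$ cells of $E_i,C_i,C_i',E_i'$ in this order, and
list their vertices cell by cell. The graph $G_i$ has the following edges.
\begin{enumerate}
\item Two listed vertices are adjacent if their positions differ by at most $tw$.
\item The set $Z\setminus E_i$ is attached to $C_i$, and $Z'\setminus E_i'$ is
attached to $C_i'$.
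\item For $j\neq i$, the sets $C_j$ and $C_j'$ are attached to $C_i$ and $C_i'$
according to (\ref{rule}).
\end{enumerate}
The {\em residual graph} $R$ has the $q$ cells as its vertices. Two cells are
adjacent in $R$ unless some $G_i$ contains all edges between them.
\end{defn}

\begin{lem} \label{wide}
Each $G_i$ has path-width at most $tw$.
\end{lem}

\bpr
The sets of $tw+1$ consecutive listed vertices, in their natural order, are the bags
of a path decomposition of the listed part. Each of $C_i$ and $C_i'$ is the
intersection of two consecutive bags. Between the two bags that meet in $C_i$, insert
one bag $C_i\cup\{v\}$ for each vertex $v$ attached to $C_i$. Do the same for $C_i'$.
Every unlisted vertex is attached to exactly one of these two sets and has no other
neighbors. So we obtain a path decomposition of $G_i$ of width $tw$.
\epr

\begin{lem} \label{resid}
Every set $U$ of cells spans at most $D|U|$ edges of $R$, where
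\begin{equation} \label{defD}
D=tp-\frac12+\frac{st(t+7)}{2q}\ \leq\ tp+\frac{t+5}{4}.
\end{equation}
\end{lem}

\bpr
The inequality in (\ref{defD}) holds since $q\geq2st$. We first show that $R$ has
exactly $qD$ edges. Two listed cells are completely joined in $G_i$ if and only if
their positions in the list of cells differ by at most $t-1$. Each of the $q-4t$
unlisted cells is completely joined to $t$ cells. Hence the number of pairs of cells
that are completely joined in $G_i$ is
\[
\sum_{k=1}^{t-1}(4t-k)+(q-4t)t\ =\ qt-\frac{t(t+7)}2 .
\]
No pair is counted for two values of $i$. Indeed, for a pair inside $Z\cup Z'$ this
holds because two lines share at most one cell. For a pair between $C_i\cup C_i'$ and
$C_j\cup C_j'$, $i\neq j$, it holds by (\ref{rule}). Any other pair meets
$C_i\cup C_i'$ for exactly one $i$, and it can be joined only in that $G_i$.
Therefore
\[
|E(R)|=\binom q2-s\Big(qt-\frac{t(t+7)}2\Big)=qD .
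\]

Next we split each edge of $R$ into two nonnegative shares with sum one, and give one
share to each of its ends. We shall do this so that every cell receives a total of
$D$. This proves the lemma, since the edges inside $U$ are shared entirely among the
cells of $U$.

Consider the cell of $C_i$ at position $t+a$ in the list, where $1\leq a\leq t$. Its
neighbors in $R$ are $a$ cells of $E_i$, $\ t-a+1$ cells of $C_i'$, and all $tp$
cells of $Z'$. Give it the whole of each edge to $E_i$ and half of each edge to
$C_i'$. So far it has received
\[
\ell_a=\frac{t+a+1}{2},\qquad\mbox{where}\quad \frac t2+1\leq\ell_a\leq t+\frac12 .
\]
Of each edge to $Z'$, give it the share
\[
\theta_a=\frac{D-\ell_a}{tp}.
\]
We have $\theta_a\geq0$ because $D\geq tp-\frac12\geq t+\frac12$. We have
$\theta_a\leq1$ by (\ref{defD}), because $\frac{t+5}4\leq\frac t2+1$. This cell now
has the total $D$. The cells of $C_i'$ are treated in the same way, with the list
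reversed and with primed and unprimed sets exchanged. Finally, every edge of $R$
inside $Z\cup Z'$ is split equally.

A cell of $Z\cup Z'$ lies on $h$ lines. So it has $2tp-1-h(t-1)$ neighbors inside
$Z\cup Z'$, and it receives the total
\[
\frac{2tp-1-h(t-1)}{2}+s\sum_{a=1}^t(1-\theta_a).
\]
This number is the same for all cells of $Z\cup Z'$. All other cells receive $D$, and
the sum over all $q$ cells is $|E(R)|=qD$. Hence this number is $D$ as well.
\epr

\begin{lem} \label{narrow}
The edges of $K_{qw}$ that lie in none of $G_1,\ldots,G_s$ can be covered by at most
$D+c_0\log q+1$ graphs of path-width at most $w$.
\end{lem}

\bpr
By Lemmas~\ref{stars} and \ref{resid}, $R$ is a union of at most $D+c_0\log q$ star
forests. In each star forest, replace every edge by all edges between the two
corresponding cells. In the graph that arises from one star, the central cell meets
every edge. As in Lemma~\ref{simple}, the path-width is therefore at most $w$. One
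further graph, the disjoint union of the cliques on the cells, covers the edges
inside the cells.
\epr

\noindent{\bf Proof of Theorem \ref{mainr}}

For the lower bound we repeat the edge count of \cite{hly}, with degeneracy in place
of tree-width. Let $G_1,\ldots,G_r$ be an $r$-decomposition of $K_n$. Put
$d_i=\dg(G_i)$ and $x=(d_1+\cdots+d_r)/n$. By repeatedly deleting a vertex of least
degree we see that $|E(G_i)|\leq d_in-d_i(d_i+1)/2$. Summing over $i$ and using the
Cauchy--Schwarz inequality, we get
\[
x\ \geq\ \frac12-\frac1{2n}+\frac{x^2}{2r}.
\]
In particular $x\geq\frac12-\frac1{2n}$. Substituting this into the right side gives
$x\geq\frac12+\frac1{8r}-O(\frac1n)$. By Lemma~\ref{sandwich},
$\sum_i\beta(G_i)\geq xn-r$, and the lower bound follows.

By the same lemma, $\Sigma_\beta(r,n)\leq\Sigma_{\pw}(r,n)+r$. So it suffices to
prove the upper bounds for path-width. The bound $r/(2r-2)$ follows from
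Lemma~\ref{simple}. It is at most $1$, so by increasing $c$ we may assume in the rest
of the proof that $r$ is large. All implied constants below are absolute.

By Bertrand's postulate there is a prime $p$ with $\sqrt r\leq p\leq2\sqrt r$. Let
\[
t=\left\lceil r^{1/4}\sqrt{\log r}\,\right\rceil,\qquad
h=\lfloor r/p\rfloor-2t,\qquad w=\lceil n/q\rceil ,
\]
where $s=hp$ and $q=2st+2tp$ as before. For large $r$ we have $2t\leq p$,
$\ 1\leq h\leq p$ and $q\leq r^2$. Moreover
\begin{equation} \label{sizes}
r-(2t+1)p\ \leq\ s\ \leq\ r-2tp .
\end{equation}
By (\ref{defD}), the number $N$ of graphs in Lemma~\ref{narrow} satisfies
\[
N\ \leq\ tp+\frac t4+O(\log r).
\]
This is at most $2tp$ for large $r$, so $s+N\leq r$ by (\ref{sizes}). These $N$
graphs and the $s$ graphs of Definition~\ref{defG} cover $K_{qw}$. By
Lemmas~\ref{wide} and \ref{narrow},
\[
\Sigma_{\pw}(r,n)\ \leq\ stw+Nw\ \leq\ w\Big(\frac q2+\frac t4+O(\log r)\Big).
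\]
Divide by $n$ and let $n\rightarrow\infty$. Since $w/n\rightarrow1/q$ and
$q\geq2st$, we obtain
\[
\limsup_{n\to\infty}\frac{\Sigma_{\pw}(r,n)}{n}\ \leq\
\frac12+\frac1{8s}+O\Big(\frac{\log r}{st}\Big).
\]
By (\ref{sizes}), $\frac1{8s}=\frac1{8r}+O(t\,r^{-3/2})$. With our choice of $t$,
both error terms are $O(r^{-5/4}\sqrt{\log r}\,)$.
\epr

\begin{thebibliography}{99}

\bibitem{abb} R.~Aharoni, E.~Berger, J.~Briggs, E.~Segal-Halevi and S.~Zerbib.
Fractionally balanced hypergraphs and rainbow KKM theorems.
{\em Combinatorica} 42, 2022.

\bibitem{ak} J.~Akiyama and M.~Kano. Path factors of a graph.
In {\em Graphs and Applications}. Wiley, 1985.

\bibitem{amr} N.~Alon, C.~McDiarmid and B.~Reed. Star arboricity.
{\em Combinatorica} 12:375--380, 1992.

\bibitem{bbf} F.~Barioli, W.~Barrett, S.~M. Fallat, H.~T. Hall, L.~Hogben,
B.~Shader, P.~van den Driessche and H.~van der Holst. Parameters related to
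tree-width, zero forcing, and maximum nullity of a graph.
{\em J. Graph Theory} 72:146--177, 2013.

\bibitem{bfgl} F.~Barioli, S.~M. Fallat, H.~Gupta and Z.~Li. The weak version of the
graph complement conjecture and partial results for the delta conjecture.
arXiv:2505.24577, 2025.

\bibitem{bc} M.~Belk and R.~Connelly. Realizability of graphs.
{\em Discrete Comput. Geom.} 37:125--137, 2007.

\bibitem{ber} E.~Berger. KKM---a topological approach for trees.
{\em Combinatorica} 25:1--18, 2005.

\bibitem{bjo} A.~Bj\"orner. Topological methods.
In {\em Handbook of Combinatorics}. Elsevier, 1995.

\bibitem{cdv} Y.~Colin de Verdi\`ere. Multiplicities of eigenvalues and tree-width of
graphs. {\em J. Combin. Theory Ser. B} 74:121--146, 1998.

\bibitem{eks} J.~Ekstrand, C.~Erickson, H.~T. Hall, D.~Hay, L.~Hogben, et al.
Positive semidefinite zero forcing.
{\em Linear Algebra Appl.} 439:1862--1874, 2013.

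\bibitem{gol} M.~C. Golumbic. {\em Algorithmic Graph Theory and Perfect Graphs}.
Academic Press, 1980.

\bibitem{gl} A.~Gy\'arf\'as and J.~Lehel. A Helly-type problem in trees.
In {\em Combinatorial Theory and its Applications}. North-Holland, 1970.

\bibitem{hall} H.~T. Hall. The Delta Theorem: a dimension bound for faithful
orthogonal graph representations. arXiv:2601.01211, 2026.

\bibitem{hly} L.~Hogben, J.~C.-H. Lin and M.~Young. Multi-part Nordhaus--Gaddum type
problems for tree-width, Colin de Verdi\`ere type parameters, and Hadwiger number.
arXiv:1604.08817, 2016.

\bibitem{jw} G.~Joret and D.~R. Wood. Nordhaus--Gaddum for treewidth.
{\em European J. Combin.} 33:488--490, 2012.

\bibitem{kai} T.~Kaiser. Transversals of $d$-intervals.
{\em Discrete Comput. Geom.} 18:195--203, 1997.

\bibitem{lv} M.~Laurent and A.~Varvitsiotis. A new graph parameter related to bounded
rank positive semidefinite matrix completions.
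{\em Math. Program.} 145:291--325, 2014.

\bibitem{nw} C.~St.~J.~A. Nash-Williams. Decomposition of finite graphs into forests.
{\em J. London Math. Soc.} 39:12, 1964.

\bibitem{ot} R.~Oba and S.~Tanigawa. Super stable tensegrities and the Colin de
Verdi\`ere number $\nu$. arXiv:2212.04556, 2022.

\bibitem{tar} G.~Tardos. Transversals of $2$-intervals, a topological approach.
{\em Combinatorica} 15:123--134, 1995.

\end{thebibliography}

\end{document}
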